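\documentclass{llncs}
\usepackage{amssymb,amsmath}
\usepackage{times}

\newenvironment{myProof}{\smallskip\par\noindent{\bfseries Proof.}\ }%
  {\hspace*{\fill}$\blacksquare$\par\smallskip}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\defhead}[1]{\smallskip\noindent{\em #1}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\dist}{\mathcal{D}}
\newcommand{\target}{\mathcal{T}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\mem}{\mathsf{Mem}}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Buchi}{\mathsf{B\ddot{u}chi}}
\newcommand{\coBuchi}{\mathsf{coB\ddot{u}chi}}
\newcommand{\toss}{\mathsf{toss}}
\newcommand{\acc}{q_{\mathrm{acc}}}

\begin{document}

\title{A Short Proof of the Qualitative Classification of
Partially-observable Markov Decision Processes}
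\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider partially-observable Markov decision processes (POMDPs) and ask
whether a controller can meet a reachability, safety, B\"uchi, coB\"uchi or
parity objective with probability~1, or with positive probability.
Chatterjee, Doyen and Henzinger determined the complexity of these ten
problems and the memory that winning strategies need. We give a short,
self-contained proof of their classification. There are two main
simplifications. First, one compactness lemma reduces the upper bounds for
positive safety and coB\"uchi, the EXPTIME-hardness results, and the
exponential memory lower bounds to the case of almost-sure safety. No games of
partial observation or clocked machines are used. Second, all undecidable
cases come from one POMDP that tosses a coin in blocks and remembers the last
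unanimous block. The value~1 problem is not used, and randomized strategies
need no separate theorem.
\end{abstract}

\section{Introduction}

\noindent{\bf Partially-observable Markov decision processes.}
In a Markov decision process, a controller picks actions, and each action
moves the system to a random next state. In a \emph{partially-observable}
process (POMDP), the controller sees only which class of a given partition
contains the current state. The desired behaviors are described by a parity
objective, or by one of the simpler reachability, safety, B\"uchi and
coB\"uchi objectives.

\head{Qualitative analysis.}
The \emph{almost-sure} problem asks for a strategy that meets the objective
with probability~1, and the \emph{positive} problem for one that meets it with
nonzero probability. The main theorem of Chatterjee, Doyen and
Henzinger~\cite[Theorem~5]{CDH} classifies the ten resulting problems: one is
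NLOGSPACE-complete, five are EXPTIME-complete, and four are undecidable. A
companion result~\cite[Theorem~6]{CDH} gives the memory needed in each case.

Much of that proof lies in other papers. The almost-sure upper bounds come
from~\cite{BBG08,CDHR07}, and hardness of almost-sure safety from~\cite{BD08}.
For the other hardness results, a clock is added to an alternating machine,
the machine is turned into a game by~\cite{CDHR07}, and termination properties
of this game are used to analyze two POMDPs. Undecidability comes
from~\cite{BBG08}, together with a theorem that eliminates randomization
(see~\cite{CDGH10}).

\head{Contribution.}
We prove both results in full (Theorems~\ref{thm:main} and~\ref{thm:memory}).
Besides elementary probability and topology, we assume only three textbook
facts: graph reachability is NLOGSPACE-complete, alternating polynomial space
equals EXPTIME~\cite{CKS81}, and Post's correspondence problem is
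undecidable~\cite{Post46}. No result on POMDPs, probabilistic automata or
games of partial observation is assumed. The proof is simpler in two ways.
\begin{enumerate}
\item The exponential cases are organized around almost-sure safety. By
compactness, if no strategy is safe, then all strategies run a fixed risk
within a fixed time (Lemma~\ref{lem:risk}). This gives the upper bounds for
positive safety and coB\"uchi. With a random reset, it also transfers
\emph{both} hardness and memory lower bounds from almost-sure safety to the
other four problems (Lemma~\ref{lem:reset}). Thus one machine simulation and
one binary counter suffice. The simulation need not terminate, and no
probability in it has to be estimated.
\item The undecidable cases share one construction and one analysis
(Lemma~\ref{lem:verdict}). A coin is tossed in blocks, and a block whose tosses
all agree gives a verdict. The B\"uchi objective asks for infinitely many
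verdicts, all equal to~1. The coB\"uchi objective asks that the most recent
verdict eventually stays~1. The latter needs no device that forces the
controller to keep tossing, because on a negative instance a controller who
stops loses with probability at least $\frac12$.
\end{enumerate}

\head{Related work.}
The shortest earlier route to undecidability that we know has several stages.
It starts from emptiness of probabilistic finite automata
(see~\cite{Rote24a}), and passes to the value~1
problem~\cite{GO10,Fijalkow17}. It then uses one reduction for positive
B\"uchi~\cite{BGB12} and another for almost-sure
coB\"uchi~\cite[Proposition~4.1]{Berthon20}, and finally deals with
randomization. Lemma~\ref{lem:verdict} replaces all stages after the first. It
builds on two known ideas: unanimous blocks go back to
Freivalds~\cite{Freivalds81} and Condon and Lipton~\cite{CL89}, and playing a
divergent series against a convergent one is the idea of Gimbert and
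Oualhadj~\cite{GO10}. We have not seen the last-verdict objective, or the
joint analysis that it permits, elsewhere. For the first stage
(Lemma~\ref{lem:coin}) we use the quadratic encoding of Claus~\cite{Claus81}
and of Blondel and Canterini~\cite{BC03}, with fractional acceptance values as
in Rote~\cite{Rote24a,Rote24b}.

The ingredients of the decidable cases are known, and the saving lies in how
they are combined. The graph of states and knowledge sets is
standard~\cite{CDHR07,BBG08,BGG09}. The characterization in
Theorem~\ref{thm:positive} is that of~\cite{CDH}; see also~\cite{GS09}.
Checking a computation through a hidden tape cell follows~\cite{Reif84,CDHR07}.
Random resets occur in a memory lower bound of~\cite{CDH}. The closest
precedents of Lemma~\ref{lem:reset} are the reductions of Belly et
al.~\cite{Belly25} and of Asadi, Chatterjee and Lurie~\cite{ACL26}. They use
resets to derive hardness for revealing POMDPs from hardness of almost-sure
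safety, which they cite. Serving the states of a knowledge set in turn
(Lemma~\ref{lem:plans}) is related to the obligation sets of~\cite{CD14}.
Counting with subsets is folklore, and the need for infinite memory is known
from probabilistic B\"uchi automata~\cite{BBG08}.

\section{Definitions}

We write $\dist(X)$ for the set of probability distributions on a finite
set~$X$.

\defhead{POMDPs.}
A POMDP $G=\langle L,\Sigma,\delta,\Obs\rangle$ has finite sets $L$ of states
and $\Sigma$ of actions, a transition function
$\delta:L\times\Sigma\to\dist(L)$, and a partition $\Obs$ of $L$ into
observations. The observation containing $\ell$ is $\obs(\ell)$. We put
$n=|L|$ and
$\Post_\sigma(s)=\{\ell'\mid\exists\ell\in s:\delta(\ell,\sigma)(\ell')>0\}$.
The POMDP is \emph{blind} if $\Obs=\{L\}$. A state $\ell$ is \emph{visible} if
$\{\ell\}\in\Obs$, and \emph{absorbing} if no action can leave it. The
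\emph{graph of $G$} has an edge from $\ell$ to each state of each
$\Post_\sigma(\{\ell\})$.

\defhead{Plays and strategies.}
A \emph{play} is a sequence $\ell_0\sigma_0\ell_1\sigma_1\dots$ with
$\ell_{i+1}\in\Post_{\sigma_i}(\{\ell_i\})$. A \emph{prefix}
$\rho=\ell_0\sigma_0\dots\ell_k$ has last state $\Last(\rho)=\ell_k$ and
observation $\obs(\rho)=\obs(\ell_0)\sigma_0\dots\obs(\ell_k)$. A
\emph{strategy} is a map $\alpha:(\Obs\Sigma)^*\Obs\to\dist(\Sigma)$, so all
strategies are observation-based. It is \emph{pure} if all its values are
point masses. A strategy and a starting state define a probability measure on
plays, and a prefix is \emph{consistent} if it has positive probability. For a
prefix from the starting state, consistency depends only on its observation.
Conditioned on a consistent prefix $\rho$, the rest of the play is again
generated by a strategy, from $\Last(\rho)$.

\defhead{Memory.}
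A strategy with memory $\mem$ is given by an initial value in $\mem$, an
action map $\mem\times\Obs\to\dist(\Sigma)$, and an update map
$\mem\times\Obs\times\Sigma\to\mem$. Its \emph{size} is $|\mem|$, and it is
\emph{memoryless} if its size is~1.

\defhead{Objectives.}
Let $\target\subseteq L$. A play belongs to $\Reach(\target)$,
$\Safe(\target)$, $\Buchi(\target)$ or $\coBuchi(\target)$ if it is in
$\target$ at least once, always, infinitely often, or from some point on,
respectively. These objectives are \emph{visible} if $\target$ is a union of
observations. A \emph{parity} objective gives each state a priority in
$\mathbb N$, and holds if the least priority seen infinitely often is even.
B\"uchi and coB\"uchi objectives are parity objectives.

\defhead{Almost-sure and positive winning.}
A strategy is \emph{almost-sure} (resp.\ \emph{positive}) \emph{winning} from
$\ell$ if it gives the objective probability~1 (resp.\ nonzero probability).
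We use the same words for $\ell$ if such a strategy exists, and the decision
problems ask whether it does. A strategy or state that is almost-sure winning
for the safety objective at hand is called \emph{safe}.

\section{Upper Bounds for Qualitative Analysis}

Objectives in this section need not be visible. We begin with the easy case.

\begin{theorem}\label{thm:reach}
Positive winning for reachability objectives is NLOGSPACE-complete.
\end{theorem}
\begin{myProof}
A state is positive winning iff the graph of $G$ has a path from it to
$\target$: the path is necessary, and playing its actions follows it with
positive probability. For hardness, add self-loops to a directed graph and let
a single action pick a successor uniformly.
\end{myProof}

\head{Almost-sure winning for reachability, safety and B\"uchi objectives.}
A \emph{cell} is a nonempty subset of an observation. The
\emph{$\sigma$-successors} of a cell $s$ are the nonempty sets
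$\Post_\sigma(s)\cap o$ with $o\in\Obs$. Given a set $W$ of cells, an action
$\sigma$ is \emph{allowed} at $s$ if all $\sigma$-successors of $s$ are
in~$W$. The graph $H_W$ has the vertices $(\ell,s)$ with $\ell\in s\in W$, and
the edges
\[
(\ell,s)\xrightarrow{\ \sigma\ }
\bigl(\ell',\,\Post_\sigma(s)\cap\obs(\ell')\bigr)
\qquad\text{for $\sigma$ allowed at $s$ and }\ell'\in\Post_\sigma(\{\ell\}).
\]
A vertex $(\ell,s)$ is a \emph{target} if $\ell\in\target$. The set $W$ is
\emph{good} if every vertex of $H_W$ has a nonempty path to a target.

\begin{lemma}\label{lem:good}
A state $\ell$ is almost-sure winning for $\Buchi(\target)$ iff $\{\ell\}$
belongs to a good set.
\end{lemma}
\begin{myProof}
Let $\{\ell\}\in W$ with $W$ good. Start with the cell $\{\ell\}$, update it
from the actions and observations, and play uniformly among the allowed
actions. The state and the cell form a finite Markov chain with graph $H_W$. A
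target is reachable from every vertex, so almost surely targets are visited
infinitely often.

Conversely, let $\alpha$ be almost-sure winning from $\ell$. For a consistent
prefix $\rho$, let $\K(\rho)$ be the set of last states of the prefixes from
$\ell$ with observation $\obs(\rho)$. All these prefixes are consistent. Let
$W$ consist of the cells $\K(\rho)$; it contains $\{\ell\}$. Since
$\K(\rho\sigma\ell')=\Post_\sigma(\K(\rho))\cap\obs(\ell')$, every action that
$\alpha$ may play after $\rho$ is allowed at $\K(\rho)$, and consistent
prefixes trace paths in $H_W$. Every vertex is $(\Last(\rho),\K(\rho))$ for
some consistent $\rho$. As $\alpha$ wins almost surely, $\rho$ has a
consistent proper extension ending in $\target$. Hence $W$ is good.
\end{myProof}

\begin{theorem}\label{thm:almost}
Almost-sure winning for reachability, safety and B\"uchi objectives is in
EXPTIME.
\end{theorem}
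\begin{myProof}
Reachability and safety reduce to $\Buchi(\target)$ by making the states of
$\target$, respectively of $L\setminus\target$, absorbing. For B\"uchi, start
with the set $W$ of all cells. While some vertex $(\ell,s)$ has no nonempty
path to a target in $H_W$, delete $s$. Since $H_W$ is monotone in $W$, no
member of a good set is ever deleted. So we reach the largest good set after
at most $2^n$ deletions, each found by searching a graph with at most $n2^n$
vertices.
\end{myProof}

\head{Positive winning for safety and coB\"uchi objectives.}
The set of all strategies is a product of simplices, hence compact. We apply
the next lemma to this set, and later also to finite sets of strategies.

\begin{lemma}\label{lem:risk}
Let $C$ be a compact set of strategies, none of which is safe from $\ell$.
There are $N\ge1$ and $\varepsilon>0$ such that, from $\ell$, every strategy
in $C$ visits $L\setminus\target$ within $N$ steps with probability at
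least~$\varepsilon$.
\end{lemma}
\begin{myProof}
This probability $f_N(\alpha)$ is a polynomial in finitely many coordinates of
$\alpha$, hence continuous. The open sets $\{f_N>0\}$ increase with $N$ and
cover $C$. So one of them contains $C$, and this $f_N$ has a positive minimum
on~$C$.
\end{myProof}

\begin{theorem}\label{thm:positive}
Let $Z$ be the set of safe states for $\Safe(\target)$. A state is positive
winning for $\coBuchi(\target)$ iff it has a path to $Z$ in the graph of $G$,
and for $\Safe(\target)$ iff it has such a path inside $\target$. Both
problems are in EXPTIME.
\end{theorem}
\begin{myProof}
Given a path, play its actions and then switch to a strategy that is safe from
its last state. This wins with positive probability.

Conversely, Lemma~\ref{lem:risk} gives $N$ and $\varepsilon$ that work for all
strategies and all of the finitely many states outside $Z$. After any
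consistent prefix, the play therefore stays in $\target\setminus Z$ for $kN$
more steps with probability at most $(1-\varepsilon)^k$. There are countably
many prefixes, so $\coBuchi(\target\setminus Z)$ has probability~0 under every
strategy. If $\Safe(\target)$ or $\coBuchi(\target)$ has positive probability,
it thus contains a play that visits $Z$, and this play gives the path.
Finally, $Z$ is computed by Theorem~\ref{thm:almost}.
\end{myProof}

\section{Lower Bounds for Qualitative Analysis}

We first show that almost-sure safety is EXPTIME-hard, then transfer this to
four other problems, and then prove undecidability. A \emph{safety instance}
is a POMDP with a starting state $\ell_0$, a visible absorbing state
$\bot\ne\ell_0$, and the objective $\Safe(L\setminus\{\bot\})$.

\head{Reduction from alternating polynomial space.}
Fix a language in EXPTIME. By~\cite{CKS81}, its \emph{complement} is accepted
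by an alternating machine that, on input $w$, stays within tape cells
$1,\dots,m$, where $m$ is polynomial in $|w|$. We take the machine in the
usual binary form. At each step the existential or the universal player,
according to the control state, picks one of two transition functions
$\Delta_0,\Delta_1:Q\times\Gamma\to Q\times\Gamma\times\{-1,0,1\}$, and halting
configurations loop. So $w$ is in the language iff the universal player can
avoid the accepting state $\acc$ forever.

The safety instance has the states $\ell_0$, $\bot$, and $(q,h,b,i,c)$. The
control state $q$, the head position $h$ and the last choice $b\in\{0,1\}$ are
observed. The tape position $i$ and its content $c\in\Gamma$ are hidden. From
the visible state $\ell_0$, every action leads to $(q_0,1,0,i,w_i)$, where
$q_0$ is the initial control state, $i$ is uniform in $\{1,\dots,m\}$, and $w$
is padded with blanks. An action $(a,b')\in\Gamma\times\{0,1\}$ announces the
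scanned symbol and makes a choice. In state $(q,h,b,i,c)$ it acts as follows.
\begin{itemize}
\item If $q=\acc$, or if $i=h$ and $a\neq c$, go to $\bot$.
\item Otherwise, if $q$ is existential, replace $b'$ by a fair random bit. Let
$\Delta_{b'}(q,a)=(q',a',d)$. Go to $(q',h+d,b',i,c')$, where $c'=a'$ if $i=h$
and $c'=c$ if not. (If $h+d$ is off the tape, go to $\bot$.)
\end{itemize}

\begin{lemma}\label{lem:machine}
It is EXPTIME-hard to decide whether a safety instance has a safe strategy.
\end{lemma}
\begin{myProof}
The instance above is built in polynomial time. As long as all announcements
are true, the observations describe a run of the machine. By induction, the
states compatible with them are exactly the $m$ states $(q,h,b,i,t_i)$, where
$t_1\dots t_m$ is the current tape. Thus a true announcement is never
punished, while a first false one leads to $\bot$ with positive probability,
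since $i=h$ is possible. Moreover, every finite sequence of existential
choices has positive probability. So a strategy is safe iff it always tells
the truth and its choices avoid $\acc$ against all existential choices. Such a
strategy exists iff $w$ is in the language.
\end{myProof}

\head{Reduction from almost-sure safety.}
Given a safety instance $G$, let $G'$ have one more visible state $\top$. From
each state of $L\setminus\{\bot\}$, each action leads to $\top$ with
probability $\frac12$, and otherwise acts as in $G$. From $\top$, each action
leads to $\ell_0$. Let $S$ be the set of states of $G'$ other than $\bot$.

\begin{lemma}\label{lem:reset}
The following are equivalent, from $\ell_0$:
(a)~$G$ has a safe strategy;
(b)~$G'$ is almost-sure winning for $\Reach(\{\top\})$;
(c)~$G'$ is almost-sure winning for $\Buchi(\{\top\})$;
(d)~$G'$ is positive winning for $\Safe(S)$;
(e)~$G'$ is positive winning for $\coBuchi(S)$.
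If one of (b)--(e) has a witness of finite size $r$, then so does~(a).
\end{lemma}
\begin{myProof}
Under any strategy, almost every play of $G'$ that avoids $\bot$ visits $\top$
infinitely often. So the objectives in (c), (d) and (e) agree up to null sets.
If (a) holds, restart a safe strategy after each visit to $\top$. This avoids
$\bot$, and gives (b)--(e).

Conversely, let $\alpha$ witness one of (b)--(e). The visits to $\top$ cut a
play into rounds that start in $\ell_0$, and each round is played with a
strategy of $G$. Let $C$ be the set of all strategies of $G$ or, if $\alpha$
has finite size $r$, the finite set of those obtained from $\alpha$ by varying
the initial memory value. It suffices to show that $C$ contains a safe
strategy. If not, take $N$ and $\varepsilon$ from Lemma~\ref{lem:risk}.
Whatever the past, each round reaches $\bot$ with probability at least
$2^{-N}\varepsilon$. So the probability of visiting $\top$ at least $k$ times
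is at most $(1-2^{-N}\varepsilon)^k$. Taking $k=1$ shows that $\alpha$ does not
witness~(b), and letting $k\to\infty$ shows that it witnesses none
of~(c)--(e).
\end{myProof}

\head{Reduction from Post's correspondence problem.}
A \emph{coin} is a blind POMDP with action set $A$, an initial state, and a
rational \emph{bias} in $[0,1]$ for each state. A \emph{toss} outputs~1 with
probability equal to the bias of the current state, and 0 otherwise. Let
$p(w)$ be the probability that a toss outputs~1 after the word $w\in A^*$ is
played from the initial state.

\begin{lemma}\label{lem:coin}
It is undecidable whether a given coin has a word $w$ with $p(w)>\frac12$.
\end{lemma}
\begin{myProof}
Post's problem asks, for morphisms $u,v:A^*\to\{1,2\}^*$, whether $u(w)=v(w)$
for some nonempty $w$. Read $u(w)$ and $v(w)$ as decimal integers $x$ and $y$,
the empty string being~0, so that $u(w)=v(w)$ iff $x=y$. Put
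\[
\mu(w)=(1,\;x,\;y,\;x^2,\;xy,\;y^2).
\]
Appending a letter $a$ to $w$ replaces $x$ by $10^{|u(a)|}x+u(a)$ and $y$ by
$10^{|v(a)|}y+v(a)$. Expanding the six monomials gives $\mu(wa)=\mu(w)M_a$ for
a nonnegative integer matrix $M_a$. Let the integer $R$ bound all row sums of
these matrices.

Take as states the six monomials and an absorbing sink. Action $a$ moves
between the monomials according to $M_a/R$, and sends the remaining
probability to the sink. Starting from the monomial~1, the probabilities of
the monomials after $w$ are $R^{-|w|}\mu(w)$. Give them the biases
$(\frac34,\frac12,\frac12,\frac14,1,\frac14)$, and give the sink
bias~$\frac12$. Then
\[
p(w)=\frac12+\frac{1-(x-y)^2}{4R^{|w|}},
\]
which exceeds $\frac12$ iff $x=y$. To exclude the empty word, start instead
from a new state with bias~0 and the outgoing transitions of the monomial~1.
\end{myProof}

From a coin we build a blind POMDP with actions $A\cup\{\toss,\#\}$. Letters
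of $A$ act on the coin. The action $\toss$ tosses it, and $\#$ ends the current
\emph{block} of actions; both return the coin to its initial state. A
completed block is \emph{unanimous} if it has at least one toss and all its
tosses output the same bit. That bit is its \emph{verdict}. Consider two
objectives:
\begin{itemize}
\item $\phi_B$: there are infinitely many verdicts, and all of them are~1;
\item $\phi_C$: from some point on, the most recent verdict exists and is~1.
\end{itemize}
Besides the state of the coin, the POMDP stores the set of bits output in the
current block, the most recent verdict (initially~0), whether the last action
produced a verdict, and whether any verdict so far was~0. Then $\phi_C$ is a
coB\"uchi objective, and $\phi_B$ is the B\"uchi objective with target ``a
verdict was just produced, and none so far was~0''.

\begin{lemma}\label{lem:verdict}
(a)~If $p(w)>\frac12$ for some $w$, then some pure strategy has
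$\Pr(\phi_B)>0$ and $\Pr(\phi_C)=1$.
(b)~Otherwise, every strategy has $\Pr(\phi_B)=0$ and $\Pr(\phi_C)\le\frac12$.
\end{lemma}
\begin{myProof}
(a)~Let $p=p(w)>\frac12$. For $k=1,2,\dots$, play the block $(w\,\toss)^k\#$
exactly $2^k$ times. The blocks are independent. One with $k$ tosses has
verdict~1 with probability $p^k$, and verdict~0 with probability $(1-p)^k$. We
have
\[
\sum_{k}2^kp^k=\infty\qquad\text{and}\qquad\sum_k2^k(1-p)^k<\infty .
\]
By the Borel--Cantelli lemmas, almost surely infinitely many verdicts are~1
and finitely many are~0. Hence $\Pr(\phi_C)=1$, and $\Pr(\phi_B)$ is the
probability that no verdict is~0. This is $\prod_k(1-(1-p)^k)^{2^k}$, which is
positive because the second series converges.

(b)~The POMDP is blind, so the whole sequence of actions can be drawn in
advance, and it suffices to treat a fixed sequence. The tosses are then
independent, and each outputs~1 with probability at most $\frac12$. So in each
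block, verdict~0 is at least as likely as verdict~1. Draw first which blocks
are unanimous. Given this, and with $\gamma=\frac12$,
\begin{quote}
$(*)$\quad the number of verdicts is fixed, the verdicts are independent, and
each is~0 with probability at least $\gamma>0$.
\end{quote}
If the number is infinite, then almost surely infinitely many verdicts are~0,
and both objectives fail. If it is finite, then $\phi_B$ fails, and $\phi_C$
requires a final verdict equal to~1. Thus $(*)$ implies $\Pr(\phi_B)=0$ and
$\Pr(\phi_C)\le1-\gamma$.
\end{myProof}

We can now state the classification, which Table~\ref{tab:complexity}
summarizes.

\begin{theorem}\label{thm:main}
For POMDPs the following hold.
(a)~Positive winning is NLOGSPACE-complete for reachability, EXPTIME-complete
for safety and coB\"uchi, and undecidable for B\"uchi and parity objectives.
(b)~Almost-sure winning is EXPTIME-complete for reachability, safety and
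B\"uchi, and undecidable for coB\"uchi and parity objectives.
In the decidable cases, hardness holds for visible objectives. Undecidability
holds for blind POMDPs, with pure or with randomized strategies.
\end{theorem}
\begin{myProof}
Positive reachability is Theorem~\ref{thm:reach}. The EXPTIME upper bounds are
Theorems~\ref{thm:almost} and~\ref{thm:positive}. The matching lower bounds
are Lemmas~\ref{lem:machine} and~\ref{lem:reset}, whose objectives are
visible. Lemmas~\ref{lem:coin} and~\ref{lem:verdict} give undecidability for
positive B\"uchi and almost-sure coB\"uchi, and hence for both parity
problems.
\end{myProof}

\begin{table}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & Positive & Almost-sure\\
\hline
Reachability & \ NLOGSPACE-complete\ & \ EXPTIME-complete\ \\
Safety & EXPTIME-complete & EXPTIME-complete\\
B\"uchi & undecidable & EXPTIME-complete\\
coB\"uchi & EXPTIME-complete & undecidable\\
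Parity & undecidable & undecidable\\
\hline
\end{tabular}
\end{center}
\caption{The ten problems of Theorem~\ref{thm:main}.}\label{tab:complexity}
\end{table}

\section{Optimal Memory Bounds}

The same constructions give the memory bounds. We call the five
EXPTIME-complete problems the \emph{exponential cases}.

\head{Bounds for positive reachability.}
Suppose there is a path to $\target$. The memoryless strategy that plays all
actions uniformly is positive winning. So is the pure strategy, of size at
most $n$, that plays the actions of a shortest path. For a lower bound, take a
chain of $m$ states with a common observation. Action $a$ advances along the
chain, action $b$ leads from its last state to the target, and every other
move leads to a sink. A pure winning strategy must begin with $a^{m-1}b$. Its
first $m$ memory values are distinct, since each determines the delay
until~$b$.

\head{Bounds for the exponential cases.}
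We prove the upper bound for pure strategies and the lower bound for
randomized ones, so both bounds hold for both kinds.

\begin{lemma}\label{lem:plans}
In each exponential case, a winning state has a pure winning strategy of size
$O(n^24^n)$.
\end{lemma}
\begin{myProof}
By the proofs of Theorems~\ref{thm:almost} and~\ref{thm:positive}, it suffices
to treat almost-sure B\"uchi; an initial path costs at most $n$ more memory
values. Let $W$ be good. A \emph{plan} for $s\in W$ is a finite prefix-closed
set of cell sequences starting with $s$, each labeled by an action allowed at
its last cell. To execute it, play the label of the sequence of cells seen so
far, until this sequence is no longer in the plan.

Start with the empty plan and treat each $\ell\in s$ in turn. Take a path of
$H_W$ from $(\ell,s)$ that follows the present plan until it leaves it. Extend
this path by a shortest nonempty path to a target. For each of the at most
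$n2^n$ new edges, add to the plan the cell sequence preceding it, labeled by
its action. These sequences are new, by prefix closure. The final plan has at
most $D=n^22^n$ elements. From every $\ell\in s$, its execution lasts at most
$D$ steps and makes a step into $\target$ with probability at least $\eta^D$,
where $\eta$ is the least nonzero transition probability.

Whenever a plan ends, start the plan of the current cell. Almost surely this
visits $\target$ infinitely often. The memory holds one element of one of at
most $2^n$ plans.
\end{myProof}

\begin{lemma}\label{lem:counter}
For each exponential case and each $m\ge1$, there is a winning instance with
at most $2m+3$ states and a visible objective in which every winning strategy
has size at least~$2^m$.
\end{lemma}
\begin{myProof}
By Lemma~\ref{lem:reset}, it suffices to give a safety instance with $2m+2$
states. These are $\ell_0$, $\bot$, and the pairs
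$(i,c)\in\{1,\dots,m\}\times\{0,1\}$, read as ``bit $i$ of a counter is $c$''.
The pairs form one observation. From $\ell_0$ every action leads to $(i,0)$
with $i$ uniform. Action $j\in\{1,\dots,m+1\}$ maps $(i,1)$ to $(i,0)$ for
$i<j$, maps $(j,0)$ to $(j,1)$, fixes $(i,c)$ for $i>j$, and sends all other
pairs to~$\bot$.

Suppose the possible states are the $m$ bits of a number $t$. Exactly one
action avoids $\bot$: the position of the lowest zero bit, or $m+1$ if there
is none. After it, the possible states are the bits of $t+1$ modulo $2^m$. So
a safe strategy exists, its actions after the first are forced, and it plays
$m+1$ exactly once every $2^m$ steps. Its memory values at $t=0,\dots,2^m-1$
are distinct, since each determines the delay until the next action $m+1$.
\end{myProof}

\begin{remark}
Remove the action $m+1$ from this instance and add the reset. Then no state is
safe, yet $\bot$ can be avoided for $2^m$ steps. So the horizon $N$ in
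Lemma~\ref{lem:risk} cannot in general be the number of states, which is the
horizon used in the proof of~\cite[Lemma~1]{CDH}. The statement of that lemma
is correct, by Theorem~\ref{thm:positive}.
\end{remark}

\head{Bounds for the undecidable cases.}
Here finite memory does not suffice.

\begin{lemma}\label{lem:infinite}
The POMDP built from a one-state coin of bias $\frac23$ is positive winning
for $\phi_B$ and almost-sure winning for $\phi_C$, but neither is achieved
with finite memory.
\end{lemma}
\begin{myProof}
The first claim is Lemma~\ref{lem:verdict}(a). Under a finite-memory strategy,
the distribution of a block given the past depends only on the memory value at
its start. Condition on the sequence of memory values after each $\#$, and on
which blocks are unanimous. The verdicts are then independent, and the
probability that one is~0 depends only on the memory values at the two ends of
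its block. It is positive, because any actions that can produce verdict~1 can
also produce verdict~0. There are finitely many pairs of memory values, so
$(*)$ holds for a fixed $\gamma>0$. Hence $\Pr(\phi_B)=0$ and
$\Pr(\phi_C)\le1-\gamma$.
\end{myProof}

The bounds for positive reachability and
Lemmas~\ref{lem:plans}--\ref{lem:infinite} prove the following theorem.

\begin{theorem}\label{thm:memory}
In POMDPs with $n$ states, winning strategies need the following memory in the
worst case.
\begin{enumerate}
\item For positive reachability, randomized strategies need no memory, and
pure strategies need size $\Theta(n)$.
\item For almost-sure reachability, safety and B\"uchi, and for positive
safety and coB\"uchi, both pure and randomized strategies need size
$2^{\Theta(n)}$.
\item For positive B\"uchi, almost-sure coB\"uchi, and both parity problems,
there is no finite bound, for pure or for randomized strategies.
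\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{ACL26}
A.~Asadi, K.~Chatterjee, and D.~Lurie.
The complexity of approximating the value in revealing POMDPs with long-run
average objectives. arXiv:2609.01099, 2026.

\bibitem{BBG08}
C.~Baier, N.~Bertrand, and M.~Gr\"o{\ss}er.
On decision problems for probabilistic B\"uchi automata.
In \emph{FoSSaCS}, 2008.

\bibitem{BGB12}
C.~Baier, M.~Gr\"o{\ss}er, and N.~Bertrand.
Probabilistic $\omega$-automata. \emph{J.~ACM}, 59(1), 2012.

\bibitem{Belly25}
M.~Belly, N.~Fijalkow, H.~Gimbert, F.~Horn, G.~A. P\'erez, and P.~Vandenhove.
Revelations: A decidable class of POMDPs with omega-regular objectives.
In \emph{AAAI}, 2025. Extended version: arXiv:2412.12063.

\bibitem{Berthon20}
R.~Berthon, N.~Fijalkow, E.~Filiot, S.~Guha, B.~Maubert, A.~Murano,
L.~Pinault, S.~Pinchinat, S.~Rubin, and O.~Serre.
Alternating tree automata with qualitative semantics. arXiv:2002.03664, 2020.

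\bibitem{BGG09}
N.~Bertrand, B.~Genest, and H.~Gimbert.
Qualitative determinacy and decidability of stochastic games with signals.
In \emph{LICS}, 2009.

\bibitem{BD08}
D.~Berwanger and L.~Doyen.
On the power of imperfect information. In \emph{FSTTCS}, 2008.

\bibitem{BC03}
V.~D. Blondel and V.~Canterini.
Undecidable problems for probabilistic automata of fixed dimension.
\emph{Theory Comput. Syst.}, 36, 2003.

\bibitem{CKS81}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
Alternation. \emph{J.~ACM}, 28(1), 1981.

\bibitem{CD14}
K.~Chatterjee and L.~Doyen.
Partial-observation stochastic games: How to win when belief fails.
\emph{ACM Trans. Comput. Log.}, 15(2), 2014.

\bibitem{CDGH10}
K.~Chatterjee, L.~Doyen, H.~Gimbert, and T.~A. Henzinger.
Randomness for free. In \emph{MFCS}, 2010.

\bibitem{CDH}
K.~Chatterjee, L.~Doyen, and T.~A. Henzinger.
Qualitative analysis of partially-observable Markov decision processes.
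In \emph{MFCS}, 2010. Numbering follows arXiv:0909.1645.

\bibitem{CDHR07}
K.~Chatterjee, L.~Doyen, T.~A. Henzinger, and J.-F. Raskin.
Algorithms for omega-regular games with imperfect information.
\emph{Log. Methods Comput. Sci.}, 3(3:4), 2007.

\bibitem{Claus81}
V.~Claus.
The $(n,k)$-bounded emptiness-problem for probabilistic acceptors and related
problems. \emph{Acta Informatica}, 16, 1981.

\bibitem{CL89}
A.~Condon and R.~J. Lipton.
On the complexity of space bounded interactive proofs. In \emph{FOCS}, 1989.

\bibitem{Fijalkow17}
N.~Fijalkow.
Undecidability results for probabilistic automata.
\emph{ACM SIGLOG News}, 4(4), 2017.

\bibitem{Freivalds81}
R.~Freivalds.
Probabilistic two-way machines. In \emph{MFCS}, 1981.

\bibitem{GO10}
H.~Gimbert and Y.~Oualhadj.
Probabilistic automata on finite words: Decidable and undecidable problems.
In \emph{ICALP}, 2010.

\bibitem{GS09}
V.~Gripon and O.~Serre.
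Qualitative concurrent stochastic games with imperfect information.
In \emph{ICALP}, 2009.

\bibitem{Post46}
E.~L. Post.
A variant of a recursively unsolvable problem.
\emph{Bull. Amer. Math. Soc.}, 52, 1946.

\bibitem{Reif84}
J.~H. Reif.
The complexity of two-player games of incomplete information.
\emph{J.~Comput. Syst. Sci.}, 29(2), 1984.

\bibitem{Rote24a}
G.~Rote.
Probabilistic finite automaton emptiness is undecidable.
arXiv:2405.03035, 2024.

\bibitem{Rote24b}
G.~Rote.
Probabilistic finite automaton emptiness is undecidable for a fixed automaton.
arXiv:2412.05198, 2024.

\end{thebibliography}

\end{document}
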